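# Bounds on the Effects of Paramagnetic Cations on the Magnetization Relaxation of [Mn₁₂]⁻ and Other Half-Integer Single-Molecule Magnets

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Upper and lower bounds are derived for the ratio $K$ of the mean magnetization relaxation rate of a paramagnetic salt of a half-integer single-molecule magnet to that of the same crystal with diamagnetic cations. The bounds follow from the secular master equation and hold to all orders in the cation field. For an axial anion and quantum-mechanical cations with arbitrary dynamics, the upper bound on $K$ is essentially fixed by the variances of the internal fields. For an idealized lattice of [Fe(C₅Me₅)₂][Mn₁₂O₁₂(O₂CC₆F₅)₁₆(H₂O)₄] the result is $0.81\le K\le1.17$, which corresponds to a shift of less than 0.1 K in the out-of-phase ac susceptibility peak. No spin–phonon constant is fitted. For arbitrary anisotropy and spin–phonon coupling, classical cation moments give $K\le(1+\eta)^2(1+\nu/\gamma)$, together with a corresponding lower bound. Here $\eta$ is the ratio of the cation and background field variances, $\nu$ is the cation fluctuation rate, and $\gamma$ is the intrawell relaxation rate. The factor $1+\nu/\gamma$ is shown to be sharp. Thus, a weak cation field has little effect if the anion is axial or the cation is slow, but it can have an arbitrarily large effect when both conditions fail.

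## Introduction

Whether a paramagnetic counterion accelerates the relaxation of a single-molecule magnet (SMM) has been debated for the [Mn₁₂]⁻ anions. Takeda and Awaga¹ attributed the fast relaxation of a benzoate salt to its organic radical cation. Kuroda-Sowa et al.²˒³ then compared ferrocenium and cobaltocenium salts. For the [Fe(C₅Me₅)₂]⁺ and [Co(C₅Me₅)₂]⁺ salts of the pentafluorobenzoate anion (**2a** and **2c** in their numbering) they found barriers of 54 and 53 K and the same 1 kHz peak temperature, 4.8 K. They concluded that the cation has a negligible effect and that fast, low-temperature (LT) relaxation arises from Jahn–Teller isomerism.

This conclusion rests on a few salts, and **2a** and **2c** are not isostructural. Later work has confirmed that reduced [Mn₁₂] complexes are sensitive to their crystal environment.⁴ A comparison of different crystals therefore cannot isolate the magnetism of the cation. Nor is a small effect obvious, since a half-integer spin can tunnel only in a magnetic field.

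Thermally assisted tunneling has been calculated for specified spin Hamiltonians and spin–phonon couplings, including averages over static internal fields.⁵˒⁶ Dipolar fields have also been included in rate formulas for Kramers SMM's.⁷˒⁸ Fluctuating fields have been studied mainly for ground-state tunneling, where they can open a tunneling window;⁹ a simulation by Garanin¹⁰ gave a speed-up of about 3. These treatments estimate rates for particular parameters. To our knowledge, none bounds the effect of a cation when the tunnel splittings, the spin–phonon couplings or the cation dynamics are unknown.

Such bounds are reported here. They exploit the dipolar field of the other anions, which is present in both salts and is much larger than the cation field. The variational principle employed is known from the theory of convection–diffusion and nonreversible Markov processes.¹¹ The concavity property in the proof of Theorem 2 has a counterpart for effective diffusivities.¹² The new results are the comparison inequalities and the proof of their sharpness. No experiments or simulations are reported.

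## Theoretical Section

**The Anion.** The anion has half-integer spin $S$ and any time-even zero-field Hamiltonian. Its levels are Kramers doublets, with projectors $P_k$ and thermal populations $p_k$. The usual secular approximation¹³ is made: magnetic couplings, level widths and cation rates are small compared with the spacings of the doublets and with $k_BT$. Observables are then Hermitian operators that are block diagonal in $k$. Their scalar product is $\langle X,Y\rangle=\mathrm{Tr}(\rho XY)$, where $\rho$ is the zero-field equilibrium state.

Phonons act through a relaxation operator $R$. It is symmetric by detailed balance, nonnegative, and zero only on the identity. It preserves the time-odd operators, which are those that are traceless in every doublet. On these operators its lowest eigenvalue is the zero-field reversal rate $\Gamma_0>0$, and the normalized eigenvector $f_0$ is the slow mode of the magnetization. The next eigenvalue, $\gamma$, is the slowest intrawell rate.

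**The Fields.** The other anions and the nuclei produce a background field $\mathbf h$. It is taken to be static and Gaussian, with zero mean and covariance $C_h=\mathrm{diag}(\sigma_\perp^2,\sigma_\perp^2,\sigma_z^2)$. Averages over $\mathbf h$ are denoted by $E$.

The cations may be any finite number of quantum spins. They add a field operator $\mathbf b$, of dipolar or weak exchange origin. Averages over the cations are denoted by a bar. The field has zero mean and symmetrized covariance $C_b$. Its strength is measured by

$$\delta=\frac{\overline{b_x^2}+\overline{b_y^2}}{2\sigma_\perp^2},\qquad \eta=\min\{\lambda: C_b\le\lambda C_h\}.\tag{1}$$

With $\mathbf B=\mathbf h+\mathbf b$ and $\kappa=g\mu_B/\hbar$, the coupling is $V=\hbar\kappa\sum_kP_k\,\mathbf S\cdot\mathbf B\,P_k$.

The cations evolve under any Markovian generator $\Lambda$ that preserves their equilibrium state, in which all levels are equally populated. It may include precession, cation–cation coupling and spin–lattice relaxation. Its symmetric part $\Lambda_s$ is at least $1/\tau_c$ on operators of zero mean, where $\tau_c$ may be arbitrarily long.

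**The Relaxation Rate.** An observable obeys $\dot X=-MX$, where

$$MX=(R+\Lambda)X-\frac i\hbar[V,X].\tag{2}$$

The commutator includes the back-action of the anion on the cations. For each $\mathbf h$, the rate is defined as the inverse of the integral relaxation time:

$$\frac1{\Gamma(\mathbf h)}=\int_0^\infty\langle f_0,e^{-Ms}f_0\rangle\,ds=\langle f_0,M^{-1}f_0\rangle .$$

It is written $\Gamma_P$ for the paramagnetic salt and $\Gamma_D$ for the same crystal with $\mathbf b=0$. The quantity to be bounded is

$$K=E\,\Gamma_P/E\,\Gamma_D.\tag{3}$$

**Variational Formulas.** Write $M=N+A$, where $N=R+\Lambda_s$ is symmetric and $A$ is antisymmetric. On the operators orthogonal to the identity, $N$ is positive definite, and $Nf_0=\Gamma_0f_0$. The symmetric part of $M^{-1}$ is $M^{-1}N(M^{-1})^T=(N+A^TN^{-1}A)^{-1}$. It follows that

$$\Gamma=\min_{\langle f_0,f\rangle=1}Q(f),\qquad Q(f)=\langle f,Nf\rangle+\langle Af,N^{-1}Af\rangle.\tag{4}$$

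The last term equals $\max_v[2\langle Af,v\rangle-\langle v,Nv\rangle]$. The resulting quadratic expression is strictly convex in $f$ and strictly concave in $v$, so the minimum and maximum may be exchanged. Minimizing over $f$ and then optimizing the scale of $v$ gives

$$\Gamma-\Gamma_0=\max_v\frac{\langle f_0,Av\rangle^2}{\langle v,Nv\rangle+\langle PAv,N^{-1}PAv\rangle},\tag{5}$$

where $P$ removes the component along $f_0$.

Chebyshev's integral inequality is used repeatedly. For two nondecreasing functions of one random variable, the mean of the product is at least the product of the means. The inequality is reversed if one function is nonincreasing.

## Results and Discussion

**Quantum Cations with Arbitrary Dynamics.** We first consider the standard model of thermally assisted tunneling,⁵˒⁶ in the form appropriate to Kramers doublets. The doublets have axial $g$-tensors with a common axis:

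$$V=\frac\hbar2\sum_k\left[\alpha_k(B_x\sigma_x^k+B_y\sigma_y^k)+\zeta_kB_z\sigma_z^k\right].\tag{6}$$

Let $x_k,y_k,z_k$ be the Pauli operators of doublet $k$ divided by $\sqrt{p_k}$. These are orthonormal. In this model $R$ damps $x_k$ and $y_k$ at a rate $\gamma_k$, and acts in an arbitrary way within the span of the $z_k$, which contains $f_0$.

Transverse anisotropy enters through the $\alpha_k$, which are also arbitrary. For an *axial* anion, meaning that the Hamiltonian and the phonon damping are symmetric about $z$, only the top doublet ($M_s=\pm1/2$) has $\alpha_k\ne0$. For that doublet $\alpha=(S+\frac12)\kappa$ and $\zeta=\kappa$.

Put $t=h_x^2+h_y^2$ and define

$$\Psi(t)=\min\Big\{\langle f,Rf\rangle+t\sum_k\frac{\alpha_k^2c_k^2}{\gamma_k}\ :\ f=\sum_kc_kz_k,\ \langle f_0,f\rangle=1\Big\}.\tag{7}$$

As a minimum of nondecreasing affine functions, $\Psi$ is nondecreasing and concave, with $\Psi(0)=\Gamma_0$. The steps that led to eq 5 give

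$$X(t)\equiv\Psi(t)-\Gamma_0=\max_\psi\frac{t\langle f_0,w\rangle^2}{Z},\qquad Z=\sum_k\gamma_k\psi_k^2+t\langle Pw,R^{-1}Pw\rangle,\tag{8}$$

where $w=\sum_k\alpha_k\psi_kz_k$. Only $\psi$ that vanish wherever $\alpha_k=0$ need be considered.

The resonance width $W(t)$ is defined as the largest number for which $W^2\sum_k\zeta_k^2\psi_k^2/\gamma_k\le Z$ for all such $\psi$. It is nondecreasing in $t$.

**Theorem 1.** *In the model of eq 6, for any quantum cations,*

$$m'\le K\le\frac{1+\delta}{m},\tag{9}$$

*where*

$$m=E\,\frac{W^2}{W^2+h_z^2},\qquad m'=E\left[1+\frac{h_z^2+\overline{b_z^2}}{W^2}+\frac{\delta\sigma_\perp^2(1+\tau_cX)}{t}\right]^{-1}.$$

*Proof.* Insert $f=\sum_k c_kz_k$ in eq 4. It does not involve the cations, so $\Lambda f=\Lambda^Tf=0$ and

$$Af=\sum_kc_k\alpha_k(x_kB_y-y_kB_x).$$

On $x_k$ or $y_k$ times any cation operator, $N\ge\gamma_k$. Also $\overline{B_x^2}+\overline{B_y^2}=t+2\delta\sigma_\perp^2$. Hence

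$$\Gamma_P\le\Psi(t+2\delta\sigma_\perp^2),\qquad\Gamma_D\le\Psi(t).\tag{10}$$

The variable $t$ is exponentially distributed with mean $2\sigma_\perp^2$. Integration by parts gives $2\sigma_\perp^2E\Psi'=E\Psi-\Gamma_0$. Concavity then yields

$$E\,\Gamma_P\le E\Psi+2\delta\sigma_\perp^2E\Psi'\le(1+\delta)E\Psi.\tag{11}$$

For lower bounds, choose the $x$ axis along the transverse part of $\mathbf h$. Insert $v=\sum_k\psi_ky_k$ in eq 5, with $\psi$ the maximizer of eq 8. Then

$$Av=wB_x-\sum_k\zeta_k\psi_kx_kB_z,$$

and the numerator is $t\langle f_0,w\rangle^2=XZ$.

Split $wb_x$ into $(Pw)b_x$, on which $N\ge R$, and a multiple of $f_0b_x$, on which $N\ge1/\tau_c$. The denominator is then at most

$$Z+\overline{b_x^2}\left[\langle Pw,R^{-1}Pw\rangle+\tau_c\langle f_0,w\rangle^2\right]+(h_z^2+\overline{b_z^2})\sum_k\frac{\zeta_k^2\psi_k^2}{\gamma_k}.$$

This does not exceed $Z/\theta$, where

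$$\theta=\left[1+\frac{\overline{b_x^2}(1+\tau_cX)}t+\frac{h_z^2+\overline{b_z^2}}{W^2}\right]^{-1}.$$

Thus $\Gamma_P\ge\Gamma_0+\theta X\ge\theta\Psi$.

The average of $\overline{b_x^2}$ over the azimuth of $\mathbf h$ is $\delta\sigma_\perp^2$. Since $\theta$ is convex in $\overline{b_x^2}$, Jensen's inequality allows that value to be substituted. At fixed $h_z$, $\theta$ is nondecreasing in $t$, because $W$ is nondecreasing and $X/t$ is nonincreasing. Chebyshev's inequality gives $E\,\Gamma_P\ge m'E\Psi$. The same argument with $\mathbf b=0$ gives $E\,\Gamma_D\ge mE\Psi$. Combining these with eqs 10 and 11 proves eq 9. ∎

The number $m$ is roughly the fraction of anions that are already in resonance in the diamagnetic salt. It can be bounded explicitly.

*(i) Axial anion.* Let $z$ denote $z_k$ for the top doublet, and put $F=\langle f_0,z\rangle$ and $G=\langle Pz,R^{-1}Pz\rangle$. Both $\langle z,Rz\rangle$ and the transverse damping rate equal the escape rate $\gamma_t$ from this doublet. The Cauchy–Schwarz inequality gives $\gamma_tG\ge(1-F^2)^2$. Therefore

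$$W^2=\frac{\gamma_t^2+t\alpha^2\gamma_tG}{\kappa^2}\ge(1-F^2)^2(S+\tfrac12)^2\,t.\tag{12}$$

The field $\mathbf h$ becomes isotropic when its components are divided by their standard deviations. Averaging over its direction cosine $u$ gives

$$m\ge\int_0^1\frac{(1-u^2)\,du}{1-u^2+au^2}=\frac1{1-a}-\frac{a\,\mathrm{artanh}\sqrt{1-a}}{(1-a)^{3/2}},\tag{13}$$

with $a=\sigma_z^2/[(1-F^2)^2(S+\frac12)^2\sigma_\perp^2]$.

The mode $f_0$ is close to $\pm1$ in the wells and smaller between them. Hence $F^2$ is at most of the order of the top-doublet population, about $10^{-5}$ for **2a** at 4.8 K. Apart from this negligible term, the bound contains neither the temperature, the barrier, the phonon rates nor the cation dynamics.

*(ii) Arbitrary $\alpha_k$.* By definition, $W\ge B_0\equiv\min_k\gamma_k/|\zeta_k|$. Put $\beta=B_0/\sigma_z$. Then

$$m\ge\beta\, e^{\beta^2/2}\int_\beta^\infty e^{-s^2/2}ds\ge\frac\beta{1+\beta},$$

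where the last step uses the standard lower bound $2/(\beta+\sqrt{\beta^2+4})$ on the Gaussian Mills ratio. Thus

$$K\le(1+\delta)(1+\sigma_z/B_0).\tag{14}$$

**Anions with Arbitrary Anisotropy.** We now drop eq 6. The $g$-tensors may be rhombic and noncollinear, and phonons may transfer coherence between doublets.

In exchange, the cations are treated as classical moments that follow a reversible Markov process. This description is exact for Ising cations. The operator $\Lambda$ is then symmetric, with spectrum in $[1/\tau_c,\nu]$ on functions of zero mean. For the Kubo–Anderson process,¹⁴ in which the whole field is redrawn at random times, $\nu=1/\tau_c$. For $n$ independently flipping cations, $\nu=n/\tau_c$.

The field $\mathbf b$ is assumed to be bounded, and each of its components, in any direction, to have kurtosis at most 3. This holds for sums of independent Ising or classical-vector moments.

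**Theorem 2.** *For every zero-field Hamiltonian and every $R$,*

$$\frac{e^{-\eta}}{1+\nu/\gamma}-\varepsilon\le K\le(1+\eta)^2(1+\nu/\gamma),\tag{15}$$

*where $\varepsilon=\tau_c\,E\,\overline{\Gamma_D(\mathbf h+\mathbf b)^2}/E\,\Gamma_D$.*

The term $\varepsilon$ compares the reversal rate with $1/\tau_c$. It is negligible when the cations flip many times between reversals.

*Proof.* We first compare a fluctuating field with a static one, and then carry out the Gaussian average.

*Step 1: fluctuations.* For a static field $\mathbf B$, the operator $A=A(\mathbf B)$ is linear in $\mathbf B$. Let $f_B=f_0+u_B$ be the minimizer of eq 4 for $\Gamma_D(\mathbf B)$, and put $v_B=R^{-1}Af_B$. Then

$$Rf_B-Av_B=\Gamma_Df_0,\qquad\Gamma_D=\langle f_B,Rf_B\rangle+\langle v_B,Rv_B\rangle.\tag{16}$$

The scalar product of the first relation with $v_B$ gives $\Gamma_D\langle v_B,f_0\rangle=\langle Af_B,f_B\rangle=0$. Thus both $u_B$ and $v_B$ are orthogonal to $f_0$. On such vectors $R\ge\gamma$, so $\Lambda\le(\nu/\gamma)R$.

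For the paramagnetic salt, use the trial function $f_{h+b}$ in eq 4. Since $N^{-1}\le R^{-1}$ and $\Lambda f_0=0$,

$$\Gamma_P(\mathbf h)\le(1+\nu/\gamma)\,\overline{\Gamma_D(\mathbf h+\mathbf b)}.\tag{17}$$

For the reverse inequality, let $f$ be any admissible function of the cation state. Let $c$ be its $f_0$ component in each state, so that $\bar c=1$. In each state, eq 16 gives

$$\langle f,Rf\rangle+2\langle Af,v_B\rangle-\langle v_B,Rv_B\rangle=\langle f-f_B,R(f-f_B)\rangle+(2c-1)\Gamma_D .$$

Put $\vartheta=(1+\nu/\gamma)^{-1}$ and take $v=\vartheta v_B$ in the maximum that represents the last term of $Q$. Using $\langle f,\Lambda f\rangle\ge\overline{(c-1)^2}/\tau_c$, we obtain

$$Q(f)\ge\vartheta\,\overline{(2c-1)\Gamma_D}+\overline{(c-1)^2}/\tau_c .$$

Completing the square in $c-1$ yields

$$\Gamma_P(\mathbf h)\ge\vartheta\,\overline{\Gamma_D(\mathbf h+\mathbf b)}-\tau_c\overline{\Gamma_D(\mathbf h+\mathbf b)^2}.\tag{18}$$

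*Step 2: the Gaussian average.* Rescale the fields so that $C_h$ is the unit matrix. For a unit vector $\mathbf n$, eq 4 shows that $\Gamma_D(r\mathbf n)$ is a minimum of functions $c_1+c_2r^2$ with $c_1,c_2\ge0$. It is therefore even in $r$. For $r>0$ it is nondecreasing, while $\Gamma_D(r\mathbf n)/r^2$ is nonincreasing.

Shifting the Gaussian variable and using evenness gives, for fixed $\mathbf b$,

$$E\,\Gamma_D(\mathbf h+\mathbf b)=e^{-|\mathbf b|^2/2}\,E\left[\Gamma_D(\mathbf h)\cosh(\mathbf h\cdot\mathbf b)\right].$$

Write $\mathbf h=r\mathbf n$ and $u=\mathbf n\cdot\mathbf b$. The means of $\cosh ru$ under the weights $r^2e^{-r^2/2}$ and $r^4e^{-r^2/2}$ are, respectively,

$$(1+u^2)e^{u^2/2}\qquad\text{and}\qquad(1+2u^2+u^4/3)e^{u^2/2}.$$

Apply Chebyshev's inequality to $\Gamma_D$ with the first weight and to $\Gamma_D/r^2$ with the second. It shows that the shift multiplies the radial integral along $\mathbf n$ by a factor between

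$$e^{-(|\mathbf b|^2-u^2)/2}\qquad\text{and}\qquad1+2u^2+u^4/3 .$$

Now average over $\mathbf b$. We have $\overline{|\mathbf b|^2-u^2}\le2\eta$, $\overline{u^2}\le\eta$ and $\overline{u^4}\le3\eta^2$. With Jensen's inequality on the left, the factor lies between $e^{-\eta}$ and $(1+\eta)^2$ for every $\mathbf n$. Integrating over $\mathbf n$ and using eqs 17 and 18 proves eq 15. ∎

**Fast Cations and Nonaxial Anions.** When both restrictions are removed, $K$ still has a bound that does not contain the barrier. However, no bound in terms of the field variances alone exists.

**Theorem 3.** *(a) For every anisotropy, every $R$ and any quantum cations,*

$$K\le(1+\eta)\left[1+5(2S\kappa\sigma/\gamma)^2\right],\qquad\sigma=\max(\sigma_\perp,\sigma_z).\tag{19}$$

*(b) For all $\eta,\nu,\gamma>0$, the supremum of $K$ over two-doublet models of the form of eq 6, with Kubo–Anderson cations, is at least $e^{-\eta/2}(1+\nu/\gamma)$.*

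*Proof of (a).* Let $U(\mathbf B)=\langle A(\mathbf B)f_0,R^{-1}A(\mathbf B)f_0\rangle$, which is a nonnegative quadratic form. The trial function $f_0$ in eq 4 gives $E\,\Gamma_P\le\Gamma_0+(1+\eta)EU$.

For the diamagnetic salt, take $v=R^{-1}Af_0$ in eq 5. This vector is orthogonal to $f_0$, so $\|v\|^2\le U/\gamma$. Also $\|A\|\le2S\kappa|\mathbf h|$. Hence

$$\Gamma_D\ge\Gamma_0+\frac{U}{1+(2S\kappa|\mathbf h|/\gamma)^2}.$$

Under the Gaussian weight multiplied by $U$, the mean of $|\mathbf h|^2$ is at most $5\sigma^2$. Jensen's inequality gives eq 19.

*Proof of (b).* Take an Ising ground doublet and one excited doublet, with parameters $\alpha,\zeta$ and operators $x,y,z$. Let all time-odd eigenvalues of $R$ other than $\Gamma_0$ equal $\gamma$. With $F=\langle f_0,z\rangle$, we then have $G=(1-F^2)/\gamma$. Let $\mathbf b$ point along $z$, with a uniform density $\varrho$ of variance $\eta\sigma_z^2$, and be redrawn at rate $\nu$. Put $\Delta=\alpha\sqrt t$.

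In the diamagnetic salt, eliminating $x$ and $y$ adds the damping rate $\gamma\Delta^2/(\gamma^2+\zeta^2h_z^2)$ to the component $z$. This gives exactly

$$\Gamma_D-\Gamma_0=\frac{F^2\gamma\Delta^2}{\omega_0^2+\zeta^2h_z^2},\qquad\omega_0^2=\gamma^2+G\gamma\Delta^2.$$

Bounding the density of $h_z$ by its maximum yields

$$\zeta\,E(\Gamma_D-\Gamma_0)\le\frac{\pi F^2\gamma}{\sqrt{2\pi}\,\sigma_z}\,E\frac{\Delta^2}{\omega_0}.\tag{20}$$

For the paramagnetic salt, define

$$\xi=\zeta(h_z+b),\qquad\ell=\frac{F^2}\nu+\frac{1-F^2}{\gamma+\nu},\qquad\omega^2=(\gamma+\nu)^2+\ell(\gamma+\nu)\Delta^2.$$

Insert $v=\psi y$ in eq 5, with $\psi=(\omega^2+\xi^2)^{-1}$. Here $N=R$ on cation averages and $N=R+\nu$ on fluctuations, and $\langle z,(R+\nu)^{-1}z\rangle\le\ell$. Therefore

$$\Gamma_P-\Gamma_0\ge\frac{F^2\Delta^2\bar\psi^2}{\bar\psi/(\gamma+\nu)+G\Delta^2\bar\psi^2+(\overline{\xi\psi})^2/\gamma}.$$

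Let $\Gamma_0\to0$ and then $\zeta\to\infty$. For almost every $h_z$, $\zeta\bar\psi\to\pi\varrho(-h_z)/\omega$ and $\overline{\xi\psi}=O(1/\zeta)$. By Jensen's inequality, $E\varrho(-h_z)\ge e^{-\eta/2}/(\sqrt{2\pi}\,\sigma_z)$. Fatou's lemma and eq 20 now give

$$\liminf K\ge e^{-\eta/2}\,\frac{\gamma+\nu}\gamma\,\frac{E(\Delta^2/\omega)}{E(\Delta^2/\omega_0)}.$$

As $\alpha\to\infty$, the last ratio tends to $[G\gamma/(\ell(\gamma+\nu))]^{1/2}$. This tends to 1 as $F\to0$. ∎

Letting $\eta\to0$ shows that the factor $1+\nu/\gamma$ in eq 15 cannot be improved. In this example tunneling is confined to a narrow, saturated resonance, and each cation flip gives the anion another chance to enter it. This is a thermally assisted counterpart of the tunneling window of ref 9.

**Internal Fields in Complex 2a.** The following data are taken from ref 2. The salt has a quasi-NaCl structure in space group *Aba*2, with cell edges of 25.63, 25.42 and 29.19 Å. The anion has $S=21/2$ and $g=1.91$, with its easy axis along $c$. The cation has $g_\parallel=4.43$ and $g_\perp=1.35$, with its unique axis in the $ab$ plane.

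We idealize the structure as a tetragonal NaCl lattice of point dipoles, with spacings $d=12.76$ Å in the plane and $d\sqrt q$ along $c$, where $q=1.308$. The anions carry independent moments of $\pm20\,\mu_B$. The unit of field is $b_*=\mu_0\mu_B/(4\pi d^3)=0.446$ mT, and distances below are in units of $d$.

*Background field.* An anion at $(x,y,z)$ contributes $(20b_*)^2\cdot9(x^2+y^2)z^2/(2r^{10})$ to $\sigma_\perp^2$, on average over its shell. The shells (1,0,1), (2,1,1) and (1,1,2) contain 8, 16 and 8 sites and give

$$\sigma_\perp^2\ge(20b_*)^2(0.719+0.047+0.019)=62.5\ \mathrm{mT}^2.$$

The corresponding sum of $(3z^2/r^2-1)^2/r^6$ over the twelve nearest anions gives $\sigma_z^2\ge65$ mT². Including the next shells raises the dipolar width to about 9 mT. We assume $\sigma_z\le15$ mT, which allows 12 mT for hyperfine broadening.

*Cation field.* The glide planes make the two in-plane pairs of neighboring cations mirror images of each other. The six nearest cations then contribute to $\overline{b_x^2}+\overline{b_y^2}$, in units of $b_*^2/4$,

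$$(g_\parallel^2-g_\perp^2)(10+2q^{-3})+g_\perp^2(20+4q^{-3})=233.6,$$

whatever the direction of the unique axis within the plane.

Each remaining cation contributes at most $(4g_\parallel^2+g_\perp^2)/r^6=80.3/r^6$. The simple cubic and face-centered cubic lattice sums¹⁵ bound their total $\sum r^{-6}$ by $8.402-14.454/8-6=0.595$. Hence $\overline{b_x^2}+\overline{b_y^2}\le14.1$ mT² and $\delta\le0.113$.

To bound $\eta$, replace the squared $g$-tensor by the larger tensor $\mathrm{diag}(g_\parallel^2,g_\parallel^2,g_\perp^2)$. The resulting covariance is diagonal. In the same units, its transverse and longitudinal elements are at most

$$g_\parallel^2(10+2q^{-3}+2.5\times0.595)\qquad\text{and}\qquad g_\perp^2(4+8q^{-3})+4\times0.595\,g_\parallel^2 .$$

These equal 12.1 and 3.0 mT², so $\eta\le0.194$.

**Comparison with the Ac Susceptibility Data.** For the axial Hamiltonian fitted to the EPR data in ref 2, $a\le0.03$, and eq 13 gives $m\ge0.954$.

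The lower bound requires an estimate of $\tau_cX$. Equation 8 gives $X\le F^2/G\approx F^2\gamma_t$ at most. The secular approximation requires $\gamma_t<2|D|/\hbar=1.3\times10^{11}$ s⁻¹. The Mössbauer estimate for the related salt **2b** is $\tau_c\lesssim10^{-8}$ s.² Together these give $\tau_cX<0.02$.

Now use eq 12, the inequality $1+c_1+c_2\le(1+c_1)(1+c_2)$ for $c_1,c_2\ge0$, and Chebyshev's inequality once more:

$$m'\ge0.954\int_0^\infty\frac{s\,e^{-s}}{s+0.06}\,ds>0.81 .$$

Theorem 1 therefore gives

$$0.81\le K\le1.17.\tag{21}$$

The upper limit does not use the Mössbauer estimate. If $S=19/2$ is adopted, as reported for another salt of this anion,¹⁶ the interval becomes approximately 0.78–1.21.

To translate eq 21 into a temperature, we identify the mean rate with the measured Arrhenius rate, which is an approximation. The peak then shifts by $-(T^2/U_{\rm eff})\ln K$, with $U_{\rm eff}=54$ K, or by less than 0.1 K. The agreement of **2a** and **2c** is thus what the model requires, whatever the spin–phonon coupling. The bounds are collected in Table 1.

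Real [Mn₁₂]⁻ anions have transverse anisotropy.¹⁷ Equation 21 then need not apply. Since $\gamma$ has not been measured, ferrocenium cannot be assumed to be slow in the sense of Theorem 2. Equation 14 still limits its effect. Moving the 1 kHz peak from 4.8 K to the LT range, 3 K or below, requires $K\gtrsim850$. With $|\zeta_k|\le2S\kappa$, eq 14 excludes this for every set of $\alpha_k$, provided that the widths $\gamma_k$ at 3 K exceed $7\times10^7$ s⁻¹. This threshold is one-seventh of the measured attempt frequency.

The radical salt of ref 1 has its 1 kHz peak at 3.9 K.² A shift from 4.8 K to this value corresponds to $K\approx13$. With a background like that of **2a**, this requires $\delta>11$ for an axial anion. For slow classical cations and any anisotropy it requires $\eta>2.6$.

Even the weaker condition calls for an rms field component of about 13 mT. Six octahedrally arranged $g=2$ radicals would have to lie within about 6.3 Å of the center of the anion, which is inside its ligand shell. In either regime, dipolar coupling cannot account for the shift. A structural change, as proposed in ref 2, remains possible. So does an exchange coupling $J\,\mathbf S\cdot\mathbf s$ with $|J|/k_B$ of about 0.03 K or more.

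## Concluding Remarks

The finding that ferrocenium cations hardly affect the relaxation of [Mn₁₂]⁻ has been extended to quantitative bounds for half-integer SMM's. These compare a crystal with itself, with the cation spins present or absent, and so separate magnetic from structural effects. The effect is small because the neighboring anions already supply a larger field, and the rate grows no faster than the square of the field strength. Large effects from weak cation fields require both a nonaxial anion and cations that are not slow compared with its intrawell relaxation.

The theorems concern the zero-field secular master equation with a static Gaussian background, and the numerical values also depend on the idealized lattice. They do not cover integer-spin dianions, strong exchange coupling, or cations fast enough to drive transitions between doublets. A measurement of the level widths would decide how closely Theorem 2 constrains a real, nonaxial salt.

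## References

1. Takeda, K.; Awaga, K. *Phys. Rev. B* **1997**, *56*, 14560.
2. Kuroda-Sowa, T.; Lam, M.; Rheingold, A. L.; Frommen, C.; Reiff, W. M.; Nakano, M.; Yoo, J.; Maniero, A. L.; Brunel, L.-C.; Christou, G.; Hendrickson, D. N. *Inorg. Chem.* **2001**, *40*, 6469; arXiv:cond-mat/0110159.
3. Kuroda-Sowa, T.; Nakano, M.; Christou, G.; Hendrickson, D. N. *Polyhedron* **2001**, *20*, 1529.
4. Soler, M.; et al. *Polyhedron* **2021**, *195*, 114968.
5. Garanin, D. A.; Chudnovsky, E. M. *Phys. Rev. B* **1997**, *56*, 11102.
6. Leuenberger, M. N.; Loss, D. *Phys. Rev. B* **2000**, *61*, 1286.
7. (a) Aravena, D. *J. Phys. Chem. Lett.* **2018**, *9*, 5327. (b) Yin, B.; Li, C.-C. *Phys. Chem. Chem. Phys.* **2020**, *22*, 9923.
8. Ho, L. T. A.; Chibotaru, L. F. arXiv:1712.09135.
9. Prokof'ev, N. V.; Stamp, P. C. E. *Phys. Rev. Lett.* **1998**, *80*, 5794.
10. Garanin, D. A. arXiv:1110.2936.
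11. (a) Fannjiang, A.; Papanicolaou, G. *SIAM J. Appl. Math.* **1994**, *54*, 333. (b) Gaudillière, A.; Landim, C. *Probab. Theory Relat. Fields* **2014**, *158*, 55.
12. Avellaneda, M.; Majda, A. J. *Commun. Math. Phys.* **1991**, *138*, 339.
13. Davies, E. B. *Commun. Math. Phys.* **1974**, *39*, 91.
14. (a) Anderson, P. W. *J. Phys. Soc. Jpn.* **1954**, *9*, 316. (b) Kubo, R. *J. Phys. Soc. Jpn.* **1954**, *9*, 935.
15. Jones, J. E.; Ingham, A. E. *Proc. R. Soc. London, Ser. A* **1925**, *107*, 636.
16. Chakov, N. E.; Soler, M.; Wernsdorfer, W.; Abboud, K. A.; Christou, G. *Inorg. Chem.* **2005**, *44*, 5304.
17. Wernsdorfer, W.; Chakov, N. E.; Christou, G. *Phys. Rev. Lett.* **2005**, *95*, 037203.

**Table 1.** Bounds on the Rate Ratio $K$ for the Idealized Lattice of **2a**

| anion | cations | bound | eq |
|---|---|---|---|
| axial | quantum, any dynamics | $0.81\le K\le1.17$ ᵃ | 21 |
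| any anisotropy | classical, $\nu\ll\gamma$ | $0.82\le K\le1.43$ ᵇ | 15 |
| any anisotropy | classical, any $\nu$ | $K\le1.43\,(1+\nu/\gamma)$ | 15 |
| eq 6, any $\alpha_k$ | quantum, any dynamics | $K\le1.12\,(1+\sigma_z/B_0)$ | 14 |
| any anisotropy | quantum, any dynamics | $K\le1.20\,[1+5(2S\kappa\sigma/\gamma)^2]$ | 19 |

ᵃ The lower limit assumes $\tau_cX<0.02$. ᵇ Limiting values for $\nu/\gamma\to0$; the lower limit also assumes that $\varepsilon$ is negligible.
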